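\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newenvironment{thmcite}[1]
{\par\medskip\noindent{\bf Theorem (#1).}\em}{\par\medskip}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Hl}{\mathrm{H}}
\newcommand{\Fr}{\mathrm{Fr}}
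\newcommand{\perf}{\mathrm{perf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\piL}{\pi^{\mathrm{L}}}
\newcommand{\arr}{\longrightarrow}
\newcommand{\sO}{\mathcal{O}}

\begin{document}

\title{Sections and homomorphisms of local Nori fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finitely generated field of transcendence degree at least two
over a perfect field $k$ of positive characteristic. We prove that the local
Nori fundamental group satisfies the analogues of Grothendieck's section
conjecture and Hom conjecture over $K$. The rational points of any reduced
affine $K$-scheme $Y$ are exactly the sections of $\piL(Y/k)\to\piL(K/k)$,
and $\piL$ is fully faithful on smooth affine $K$-varieties and on separable
function fields over $K$. Both facts come from an absolute statement: a
homomorphism of local fundamental groups which satisfies a weak condition on
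cup products is induced by a unique morphism of schemes. We also determine, in
group-theoretic terms, the image of the Galois correspondence of Romagny,
Tonini and Zhang.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, and call a group scheme
over $k$ \emph{local} if it is finite and connected. Building on \cite{No82},
\cite{BV15} and \cite{TZ19}, Romagny, Tonini and Zhang \cite{RTZ21} attached
to every non-empty reduced $k$-scheme $X$ its \emph{local Nori fundamental
group} $\piL(X/k)$. This pro-local group scheme is characterized by bijections
\[
\Hom_k(\piL(X/k),G)\simeq \Hl^1(X,G),
\]
natural in the local group scheme $G$. No base point is involved, so a morphism
of schemes induces a well-defined homomorphism. For a ring $A$ we write
$\piL(A/k)$ instead of $\piL(\Spec A/k)$. The first main result of
\cite{RTZ21} is the following.

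\begin{thmcite}{\cite[Theorem I]{RTZ21}}
Let $K/k$ be a field extension. If $E/K$ is purely inseparable, then
$\piL(E/k)$ is a closed subgroup of $\piL(K/k)$. For two such extensions, one
has $\piL(E_1/k)\subseteq\piL(E_2/k)$ exactly when $E_2\subseteq E_1$.
\end{thmcite}

In other words $\piL$, viewed as a functor to group schemes over $\piL(K/k)$,
is fully faithful on purely inseparable extensions. The authors present this as
a first case of an anabelian conjecture \cite[Conjecture I]{RTZ21}, according
to which a finitely generated transcendental extension of $k$ is determined by
its local fundamental group. They also show that not all subgroups arise from
extensions \cite[Example 1.6]{RTZ21}. This leaves two questions: how far does
full faithfulness extend, and which subgroups do arise?

\begin{center} $\therefore$ \end{center}

We address both questions for function fields in at least two variables. Our
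first theorem extends full faithfulness to separable function fields and to
affine varieties.

\begin{mainthm}\label{thm:relative}
Let $K/k$ be finitely generated of transcendence degree at least $2$. Let $X$
be a normal, integral, Noetherian $K$-scheme whose function field is finitely
generated and separable over $K$, and let $Y$ be a non-empty reduced affine
$K$-scheme. Then the map
\[
\Hom_K(X,Y)\arr \Hom_{\piL(K/k)}\big(\piL(X/k),\piL(Y/k)\big)
\]
is bijective. In particular so is the map
\[
Y(K)\arr\{\textup{sections of }\piL(Y/k)\to\piL(K/k)\}.
\]
\end{mainthm}

The target of the first map is the set of all homomorphisms which commute with
the maps to $\piL(K/k)$. The two assertions are the local analogues of
Grothendieck's Hom conjecture and section conjecture \cite{Gr83}. For the
\'etale fundamental group, Mochizuki \cite{Mo99} proved the Hom statement over
sub-$p$-adic fields, for open homomorphisms and with a hyperbolic curve or a
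function field as target. In Theorem~\ref{thm:relative} no openness is
required, $Y$ is subject to no hyperbolicity or finiteness condition, and there
are no cuspidal sections. For instance $\piL(E/k)\to\piL(K/k)$ has no section
at all when $E/K$ is a non-trivial field extension.

We deduce this from a theorem without the base field $K$. For an affine group
scheme $\Pi$ over $k$ put $Q(\Pi)=\Hom_k(\Pi,\alpha_p)$. The self-duality of
$\alpha_p$ gives a cup product
\[
Q(\Pi)\times Q(\Pi)\arr \Hl^2(\Pi,\mu_p).
\]
We say that $x,y\in Q(\Pi)$ are \emph{independent} if neither of the subgroups
$x\cup Q(\Pi)$ and $y\cup Q(\Pi)$ contains the other. Let $X$ be an integral
$k$-scheme with function field $E$. We call a homomorphism $\piL(X/k)\to\Pi$
\emph{nondegenerate} if the image of $Q(\Pi)$ in $Q(\piL(E/k))$ contains two
independent elements. We call a morphism $X\to\Spec A$ \emph{nondegenerate} if
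its differential has generic rank at least $2$, that is if
$\Omega^2_A\to\Omega^2_E$ is not zero.

\begin{mainthm}\label{thm:absolute}
Let $X$ be a normal, integral, Noetherian $k$-scheme whose function field is
finitely generated over $k$, and let $Y$ be a non-empty reduced affine
$k$-scheme. Then $\piL$ induces a bijection
\[
\left\{\begin{array}{c}\textup{nondegenerate}\\
k\textup{-morphisms }X\to Y\end{array}\right\}
\arr
\left\{\begin{array}{c}\textup{nondegenerate homomorphisms}\\
\piL(X/k)\to\piL(Y/k)\end{array}\right\}.
\]
\end{mainthm}

Thus a condition on just two $\alpha_p$-torsors forces a homomorphism to be
geometric. As a special case, every isomorphism $\piL(E/k)\to\piL(K/k)$ between
the groups of two function fields, one of them in at least two variables, is
induced by a unique isomorphism $K\to E$ (see~\ref{cor:isom}). This contains
\cite[Conjecture I]{RTZ21} in that range, in the precise form known for Galois
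groups from \cite{Uc77} and \cite{Po94}.

Our last result answers the second question. Using cup products with twisted
coefficients, we define in~\ref{def:elementary} the \emph{elementary} subgroups
of an arbitrary affine group scheme.

\begin{mainthm}\label{thm:galois}
Let $K/k$ be finitely generated of transcendence degree at least $2$. Then
$E\mapsto\piL(E/k)$ is an order-reversing bijection from the set of purely
inseparable extensions of $K$ onto the set of intersections of chains
\[
\piL(K/k)=H_0\supseteq H_1\supseteq H_2\supseteq\cdots
\]
in which each term is an elementary subgroup of the preceding one. The
elementary subgroups of $\piL(K/k)$ correspond to the extensions of exponent at
most $1$.
\end{mainthm}

The idea that cup products of classes of degree one should control a function
field in at least two variables is due to Bogomolov (see \cite{Bo91},
\cite{BT08}). For reconstruction from Milnor $K$-theory in positive
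characteristic see \cite{CP21}. The closest result of this kind is in the
preprint \cite{OAI26}: for such fields over an algebraically closed base, an
isomorphism of the groups $K^*/K^{*p}$ which respects the Steinberg relations
comes, up to a scalar, from a field isomorphism. That proof, like ours, detects
$p$-dependence by a symbol and then computes with derivations. It deals with
isomorphisms only and takes $K_2/p$ as part of the data, and we do not use it.
The link between differential forms, Weyl algebras and Brauer classes on which
we rely is classical (see \cite{KOS76}, \cite[\S 9.2]{GS06}, and \cite{Va24}
for a recent account).

The proof of Theorem~\ref{thm:absolute} goes as follows. A representation of
$\piL(Y/k)$ gives a vector bundle on $Y$, and its cocycles satisfy identities
in $\Hl^2$ which express the linear structure of this bundle. Any homomorphism
transports them to the Brauer group of $E$, where a finiteness argument turns
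them into identities between $2$-forms. From these we construct a tensor
morphism between two fiber functors. The required morphism of schemes is its
value on the trivial representation.

The results have two limitations. We prove nothing when $K$ has transcendence
degree one. We also do not classify degenerate homomorphisms, of which some are
geometric (those induced by Frobenius) and some are not (the trivial
homomorphism between the groups of two transcendental function fields). This is
why Theorem~\ref{thm:relative} has a separability hypothesis
(see~\ref{rmk:hypotheses}).

Section~\ref{sec:cocycles} computes the cocycles of the local fundamental
group, and Section~\ref{sec:forms} relates their cup products to differential
forms. Theorems~\ref{thm:absolute} and~\ref{thm:relative} are proved in
Section~\ref{sec:hom}, and Theorem~\ref{thm:galois} in
Section~\ref{sec:galois}.

\section{Cocycles of the local Nori fundamental group}\label{sec:cocycles}

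In this section $A$ is a non-zero reduced $k$-algebra and
$A^\perf=\bigcup_nA^{1/p^n}$ is its perfect closure. We put
\[
\pi_A=\piL(A/k),\qquad Q_A=A^{1/p}/A.
\]
A $k$-algebra map $\tau\colon A\to A'$ extends uniquely to the perfect
closures. We denote the extension by the same letter, and the induced
homomorphism by $\pi(\tau)\colon\pi_{A'}\to\pi_A$. Representations are finite
dimensional over $k$, and cohomology of schemes is fppf cohomology.

\begin{defn}
An \emph{$A$-form} of a finite dimensional $k$-vector space $W$ is a finitely
generated projective $A$-submodule $V\subseteq W\otimes_kA^\perf$ such that
$V\otimes_AA^\perf\to W\otimes_kA^\perf$ is an isomorphism.
\end{defn}

We use the Tannakian description of $\pi_A$ in the following shape. It is
\cite[Theorem 2.4 and Remark 2.6]{RTZ21}, with Frobenius pullbacks rewritten as
in the proof of \cite[Proposition 2.17]{RTZ21}.

\begin{thm}[{\cite[Theorem 7.1]{TZ19}}]\label{thm:tannaka}
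The representations of $\pi_A$ on $W$ correspond bijectively to the $A$-forms
of $W$. The form $V(W)$ of a representation is its twist by the universal
$\pi_A$-torsor. A linear map $W\to W'$ is equivariant if and only if it sends
$V(W)$ into $V(W')$.
\end{thm}

In particular $V$ is exact and commutes with tensor products, duals and
Frobenius twists. The form of the restriction of $W$ along $\pi(\tau)$ is the
$A'$-span of $(1\otimes\tau)(V(W))$.

Let $W$ be a representation of an affine group scheme $\Pi$. We view it as a
vector group and denote by $W[\Fr]$ the kernel of the Frobenius map
$\Fr\colon W\to W^{(p)}$; similarly for vector bundles. Let $Z^1(\Pi,W)$ be the
space of morphisms $z\colon\Pi\to W$ with $z(gh)=z(g)+gz(h)$, and let
\[
Z(\Pi,W)\subseteq Z^1(\Pi,W)
\]
be the subspace of those with values in $W[\Fr]$. Thus $Z(\Pi,k)=Q(\Pi)$. A
cocycle $z$ defines a representation $W_z=W\oplus ke$ with $ge=e+z(g)$. The
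\emph{coboundary} of $w\in W$ is the cocycle $g\mapsto gw-w$.

\begin{lem}\label{lem:cocycles}
Let $W$ be a representation of $\pi_A$ and $V=V(W)$. There is a $k$-linear
bijection
\[
Z^1(\pi_A,W)\simeq (W\otimes_kA^\perf)/V=V\otimes_A(A^\perf/A),
\]
natural in $W$ and in $A$, with the following properties.
\begin{enumerate}
\item A cocycle $z$ corresponds to the class of $x$ if and only if
$e-x\in V(W_z)$. The coboundary of $w\in W$ corresponds to the class of $w$.
\item The subspace $Z(\pi_A,W)$ corresponds to $V\otimes_AQ_A$. In particular
$Q(\pi_A)=Q_A$.
\item If $z\in Z(\pi_A,W)$ corresponds to the class of $x$, then the twist of
the stable subscheme $e+W[\Fr]\subseteq W_z$ is, as a $V[\Fr]$-torsor, the
fiber of $\Fr\colon V\to V^{(p)}$ over $\Fr(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
By exactness $V(W_z)$ is an extension of $A$ by $V$. Hence it equals
$V\oplus A(e-x)$ for some $x\in W\otimes_kA^\perf$, unique modulo $V$.
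Conversely, for every $x$ this module is a form of $W\oplus ke$ for which the
maps $W\to W\oplus ke\to k$ are equivariant. So \ref{thm:tannaka} gives the
bijection and its naturality. Linearity follows from naturality in $W$. If $z$
is the coboundary of $w$, then $e-w$ is invariant and therefore lies in
$V(W_z)$. This proves (1).

Since $(W_z)^{(p)}=(W^{(p)})_{\Fr\circ z}$, the cocycle $\Fr\circ z$
corresponds to $\Fr(x)$. It vanishes if and only if $\Fr(x)\in V^{(p)}$, that
is $\lambda(x)^p\in A$ for all $\lambda\in V^\vee$. This means that
$x\in V\otimes_AA^{1/p}$, whence (2).

Finally $e+W[\Fr]$ is the fiber of $\Fr\colon e+W\to e+W^{(p)}$ over the
invariant point $e$. Its twist is the fiber over $e$ of
$\Fr\colon(e-x)+V\to(e-\Fr(x))+V^{(p)}$. Translating by $e-x$ gives (3).
\end{proof}

The Cartier self-duality of $\alpha_p$ is the bilinear map
\[
\chi\colon\alpha_p\times\alpha_p\arr\mu_p,\qquad
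\chi(s,t)=\sum_{i<p}(st)^i/i!.
\]
It satisfies $\chi(cs,t)=\chi(s,ct)$ for every scalar $c$ in any $k$-algebra.
Hence, for a vector space or a vector bundle $V$, the expression
$\prod_i\chi(s_i,t_i)$ in dual local coordinates is independent of the
coordinates. It defines a pairing
$\chi_V\colon V[\Fr]\times V^\vee[\Fr]\to\mu_p$ invariant under
$\mathrm{GL}(V)$.

\begin{defn}
We denote by $\Hl^2(\Pi,\mu_p)$ the Hochschild cohomology group, computed with
morphisms of schemes $\Pi^n\to\mu_p$. For $z\in Z(\Pi,W)$ and
$z'\in Z(\Pi,W^\vee)$, the \emph{cup product} $z\cup z'\in\Hl^2(\Pi,\mu_p)$ is
the class of $(g,h)\mapsto\chi_W(z(g),gz'(h))$.
\end{defn}

A cochain on $\pi_A$ with values in $\mu_p$ factors through a finite quotient
$G$. If $P$ is the corresponding torsor, its $(n+1)$-fold fiber power over $A$
is $P\times G^n$, so cochains on $G$ give \v Cech cochains for the covering
$P\to\Spec A$. This defines a homomorphism, natural in $A$,
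\[
\iota\colon\Hl^2(\pi_A,\mu_p)\arr\Hl^2(\Spec A,\mu_p).
\]
The two cup products are given by the same formula on cochains. Hence
$\iota(z\cup z')$ is the cup product, with respect to $\chi_{V(W)}$, of the
torsors attached to $z$ and $z'$ in \ref{lem:cocycles}, (3).

\begin{lem}\label{lem:cup}
The map $\iota$ is injective. For $v\in V(W)$, $\lambda\in V(W)^\vee$ and
$x,y\in Q_A$ we have
\[
(v\otimes x)\cup(\lambda\otimes y)=(\lambda(v)x)\cup y=x\cup(\lambda(v)y)
\quad\text{in }\Hl^2(\pi_A,\mu_p).
\]
\end{lem}

\begin{proof}
A $2$-cocycle on $G$ defines a central extension $\widetilde G$ of $G$ by
$\mu_p$, and its image under $\iota$ is the obstruction to lifting $P$ to a
$\widetilde G$-torsor. The group $\widetilde G$ is local. So if the obstruction
vanishes, the universal property lifts $\pi_A\to G$ to $\widetilde G$, and the
cocycle becomes a coboundary on $\pi_A$.

It is now enough to check the formula after applying $\iota$. Let $P_x$ be the
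$\alpha_p$-torsor $\Spec A[T]/(T^p-x^p)$ and put $V=V(W)$. By
\ref{lem:cocycles}, (3), the torsor attached to $v\otimes x$ is induced from
$P_x$ along $\alpha_p\to V[\Fr]$, $s\mapsto sv$. The same holds for the other
cocycles in the formula. Thus its three terms are the cup products of $P_x$ and
$P_y$ with respect to the pairings $\chi_V(sv,t\lambda)$,
$\chi(\lambda(v)s,t)$ and $\chi(s,\lambda(v)t)$. These pairings are equal.
\end{proof}

\begin{lem}\label{lem:basechange}
If $k'/k$ is a finite extension, then
$\piL(A\otimes_kk'/k')=\pi_A\times_kk'$, compatibly with the universal torsors.
\end{lem}

\begin{proof}
Let $G$ be a local group scheme over $k'$. As $k'/k$ is separable, the Weil
restriction $R$ of $G$ to $k$ is local, and
\[
\Hom_{k'}(\pi_A\times_kk',G)=\Hom_k(\pi_A,R)=\Hl^1(\Spec A,R)
=\Hl^1(\Spec A\otimes_kk',G).
\]
The composite map is induction of the base change of the universal torsor.
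\end{proof}

\section{Cup products and differential forms}\label{sec:forms}

In this section $E$ is a finitely generated field extension of $k$. Our goal is
to show that cup products on $\pi_E$ detect exterior products of differentials.

On a smooth $k$-variety $X$ there is an exact sequence of \'etale sheaves
\[
0\arr\sO^*/\sO^{*p}\xrightarrow{\ \dlog\ }\Omega^1_{\mathrm{closed}}
\xrightarrow{\ 1-C\ }\Omega^1\arr0,
\]
where $C$ is the Cartier operator, and $\Hl^2(X,\mu_p)$ is the first \'etale
cohomology group of $\sO^*/\sO^{*p}$ (see \cite[III, \S 4]{Mi80}). We obtain a
functorial exact sequence
\begin{equation}\label{eq:delta}
\Omega^1_{\mathrm{closed}}(X)\xrightarrow{\ 1-C\ }\Omega^1(X)
\xrightarrow{\ \delta\ }\Hl^2(X,\mu_p).
\end{equation}
Passing to the limit we get the same sequence for $\Spec E$, where the last
term is $\Br(E)[p]$. For $a\neq0$, the class $\delta(b\,da)$ is that of the
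cyclic algebra $[ab,a)$, up to a sign which depends only on conventions
\cite[\S 9.2]{GS06}.

\begin{lem}\label{lem:symbol}
There is a universal sign $\epsilon$ such that, for all $a,b\in E$,
\[
\iota(a^{1/p}\cup b^{1/p})=\epsilon\,\delta(b\,da).
\]
\end{lem}

\begin{proof}
For points $s,t$ of $\alpha_p$ consider the operators
$R_s\colon f(T)\mapsto f(T+s)$ and $M_t\colon f(T)\mapsto\chi(T,t)f(T)$ on
$k[T]/(T^p)$. We have
\[
(M_tR_s)(M_{t'}R_{s'})=\chi(s,t')\,M_{t+t'}R_{s+s'}.
\]
So they define a projective representation of $\alpha_p^2$ whose multiplier is
the cup product of the two projections. Up to sign, the class in the statement
is therefore that of the twist of $\End(k[T]/(T^p))$ by the corresponding
$\alpha_p^2$-torsor. This matrix algebra is generated by $T$ and
$\partial=d/dT$, and conjugation by $M_tR_s$ sends them to $T+s$ and
$\partial-t$. Up to fixed signs in front of $a$ and $b$, the twist thus has
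generators $T,\partial$ and relations
\[
\partial T-T\partial=1,\qquad T^p=a,\qquad\partial^p=b.
\]
We may assume $a\neq0$. Then $u=T\partial$ satisfies $u^p-u=ab$ and
$T^{-1}uT=u+1$, so the algebra is $[ab,a)$.
\end{proof}

Let $\ord$ be the valuation of a prime divisor on a smooth model of $E$. Choose
a $p$-basis $t_1,\dots,t_n$ of $E$ consisting of a uniformizer and of lifts of
a $p$-basis of the residue field. For a differential form $\omega$, let
$\ord(\omega)$ be the least valuation of its coefficients in the basis formed
by exterior products of the $\dlog t_i$.

\begin{lem}\label{lem:poles}
If $\omega=\zeta-C\zeta$ with $\zeta\in\Omega^1_E$ closed, then
\[
\ord(\zeta)\geq\min(0,\ord(\omega))\quad\text{and}\quad
p\ord(d\omega)\geq\min(0,\ord(\omega)).
\]
\end{lem}

\begin{proof}
Write $f\in E$ as $\sum_mf_m^pt^m$ with $0\leq m_i<p$. Then
$\ord(f)=\min_m\ord(f_m^pt^m)$. It follows that $d$ does not lower $\ord$. The
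Cartier operator replaces each coefficient $f$ of a closed form by $f_0$, so
$p\ord(C\zeta)\geq\ord(\zeta)$. If $\ord(\zeta)<0$, this gives
$\ord(C\zeta)>\ord(\zeta)$ and hence $\ord(\omega)=\ord(\zeta)$. The first
inequality follows. The second one follows from the first, because
$d\omega=-dC\zeta$.
\end{proof}

The next statement is the global input in the proof of
Theorem~\ref{thm:absolute}.

\begin{prop}\label{prop:finite}
Assume that $k$ is algebraically closed. If $\omega\in\Omega^1_E$ is not
closed, then $\delta(c\,\omega)=0$ for only finitely many $c\in k$.
\end{prop}

\begin{proof}
We may replace $E$ by a finite separable extension. By
\cite[Theorem 4.1]{dJ96} we may then assume that $E$ is the function field of a
smooth projective variety $X$. The group $\Pic(X)/p$ is finite, because
$\Pic^0(X)$ is divisible and the N\'eron--Severi group is finitely generated.
Hence there is a dense open subset $X_0\subseteq X$ such that $\omega$ is
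regular on $X_0$ and $\Pic(X_0)/p=0$. By the Kummer sequence
$\Hl^2(X_0,\mu_p)$ injects into $\Hl^2(X_0,\mathbb G_m)$, which injects into
$\Br(E)$ as $X_0$ is regular.

Suppose that $\delta(c\,\omega)=0$ in $\Br(E)$. By \eqref{eq:delta} we have
$c\,\omega=\zeta-C\zeta$ for a closed form $\zeta$ which is regular on $X_0$.
By \ref{lem:poles} the poles of $\zeta$ along the divisors in
$X\setminus X_0$ are bounded independently of $c$. So $\zeta$ lies in a finite
dimensional $k$-vector space $N$ of closed forms which does not depend on $c$.

Since $\omega\notin N$, there is a $k$-linear retraction
$r\colon\Omega^1_E\to N$ with $r(\omega)=0$. Applying it gives $\zeta=rC\zeta$.
Now $rC$ is a $p^{-1}$-linear endomorphism of $N$. Its fixed vectors form a
finite group, because fixed vectors which are independent over $\mathbb F_p$
are independent over $k$. As $\zeta$ determines $c$, we are done.
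\end{proof}

\begin{lem}\label{lem:nondeg}
Assume that $E/k$ has transcendence degree at least $2$. Let
$E\subseteq L\subseteq E^{1/p}$ be a field and $x\in E^{1/p}$. Then
$x\cup Q_E$ restricts to zero on $\pi_L$ if and only if $x\in L$.
\end{lem}

\begin{proof}
If $x\in L$, then $x$ itself restricts to zero. Suppose that $x\notin L$ and
put $a=x^p$, so that $da\neq0$ in $\Omega^1_L$. Choose $b_0\in L$ with
$db_0\wedge da\neq0$, a valuation $\ord$ of $L$ as above and $r\in L$ with
$\ord(r)=-1$. Put $b=r^{pm}b_0$ and $\omega=b\,da$. Then
$d\omega=r^{pm}db_0\wedge da$, so both $\ord(\omega)$ and $\ord(d\omega)$
differ from $-pm$ by constants. For large $m$, \ref{lem:poles} and
\eqref{eq:delta} show that $\delta(\omega)\neq0$ in $\Br(L)$.

The element $b'=b^pa^{p-1}$ lies in $E$. In $\Omega^1_L$ the form $b'da$ is
closed and $C(b'da)=\omega$, so $\delta(b'da)=\delta(\omega)\neq0$ in $\Br(L)$.
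By \ref{lem:symbol} the class $x\cup b'^{1/p}$ is not zero on $\pi_L$.
\end{proof}

\begin{cor}\label{cor:independent}
Two elements $x,y\in Q_E$ are independent if and only if $dx\wedge dy\neq0$ in
$\Omega^2_{E^{1/p}}$. Consequently a morphism $X\to Y$ as in
Theorem~\ref{thm:absolute} is nondegenerate if and only if the induced
homomorphism is.
\end{cor}

\begin{proof}
By \ref{lem:symbol} we have $\iota(x\cup Q_E)=\delta(E\,d(x^p))$. If
$dx\wedge dy=0$, one of the subspaces $E\,d(x^p)$ and $E\,d(y^p)$ of
$\Omega^1_E$ contains the other. As $\iota$ is injective, $x$ and $y$ are not
independent. If $dx\wedge dy\neq0$, then the transcendence degree is at least
$2$ and $y\notin L=E(x)$. By \ref{lem:nondeg} the group $x\cup Q_E$ dies on
$\pi_L$ and $y\cup Q_E$ does not, so the first does not contain the second. We
conclude by symmetry. The last assertion follows from the naturality in
\ref{lem:cocycles}.
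\end{proof}

\section{Nondegenerate homomorphisms}\label{sec:hom}

Here we prove Theorems~\ref{thm:absolute} and~\ref{thm:relative}. We fix a
non-zero reduced $k$-algebra $A$, and we begin with two elementary lemmas.

\begin{lem}\label{lem:unique}
Let $E/k$ be a field extension and $E_\infty=\bigcap_nE^{p^n}$. Let
$\tau_1,\tau_2\colon A\to E$ be $k$-algebra maps with
$\tau_1(A)\not\subseteq E_\infty$. If $\pi(\tau_1)=\pi(\tau_2)$, then
$\tau_1=\tau_2$.
\end{lem}

\begin{proof}
By \ref{lem:cocycles} the two maps $A^\perf/A\to E^\perf/E$ agree. Evaluating
them on $a^{1/p^n}$ for all $n$, we find that
$\Delta(a)=\tau_1(a)-\tau_2(a)$ lies in $E_\infty$ for every $a\in A$. Choose
$a$ with $t=\tau_1(a)\notin E_\infty$. As $E_\infty$ is the largest perfect
subfield of $E$, the element $t$ is transcendental over it. From
$t^{p+1}-(t-\Delta(a))^{p+1}\in E_\infty$ we get $\Delta(a)=0$. For any
$a'\in A$ we then have $t\Delta(a')=\Delta(aa')\in E_\infty$, so
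$\Delta(a')=0$.
\end{proof}

\begin{lem}\label{lem:plane}
Let $F=M(\xi_1,\xi_2)$ be a field extension of degree $p^2$ with
$\xi_i^p\in M$. Let $T$ be an $F$-linear endomorphism of $\Omega^1_{F/M}$ such
that $Td\xi_1$ and $Td\xi_2$ are exact.
\begin{enumerate}
\item If $T\alpha\wedge\beta=\alpha\wedge T\beta$ for all $\alpha,\beta$, then
$T$ preserves $M\,d\xi_1+M\,d\xi_2$.
\item If $Td(\xi_i\xi_j)$ is exact for all $i,j\in\{1,2\}$, then $T$ is
multiplication by an element of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Td\xi_1=df$, $Td\xi_2=dg$ and $\partial_i=\partial/\partial\xi_i$. In
both cases we have
\[
\partial_1f=\partial_2g,\qquad 2\,\partial_2f=2\,\partial_1g=0.
\]
In (1) this is the hypothesis for $\alpha,\beta\in\{d\xi_1,d\xi_2\}$. In (2) it
expresses that the forms $\xi_1dg+\xi_2df$, $2\xi_1df$ and $2\xi_2dg$ are
closed.

If $p$ is odd, then $T$ is multiplication by $t=\partial_1f=\partial_2g$.
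Moreover $\partial_2t=\partial_1\partial_2f=0$ and likewise $\partial_1t=0$, so
$t\in M$.

If $p=2$, write $f=f_0+f_1\xi_1+f_2\xi_2+f_3\xi_1\xi_2$ with $f_i\in M$, and
similarly for $g$. The first equation gives $f_3=g_3=0$ and $f_1=g_2$, which
proves (1). In case (2) the form
\[
\xi_1dg+\xi_2df=g_1\xi_1d\xi_1+f_1\,d(\xi_1\xi_2)+f_2\xi_2d\xi_2
\]
is exact, that is an $M$-linear combination of $d\xi_1$, $d\xi_2$ and
$d(\xi_1\xi_2)$. Hence $g_1=f_2=0$ and $T=f_1$.
\end{proof}

Now let $E/k$ be finitely generated, put $F=E^{1/p}$, and fix a homomorphism
\[
\phi\colon\pi_E\arr\pi_A.
\]
A representation $W$ of $\pi_A$ has an $A$-form $V(W)$ and, through $\phi$, an
$E$-form which we denote by $U(W)$. By \ref{lem:cocycles}, pullback of cocycles
is a $k$-linear map, natural in $W$,
\[
\phi^*\colon V(W)\otimes_AQ_A\arr U(W)\otimes_EQ_E.
\]
We write $d$ for the map $1\otimes d$ on $U(W)\otimes_EF$ and on its quotient
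$U(W)\otimes_EQ_E$. For $v\in V(W)$ and $x\in Q_A$ we set
\[
[v,x]=d\phi^*(v\otimes x)\in U(W)\otimes_E\Omega^1_F,\qquad
[x]=d\phi^*(x)\in\Omega^1_F.
\]
Contraction and exterior product define a pairing, still denoted by $\wedge$,
between $U(W)\otimes_E\Omega^1_F$ and $U(W^\vee)\otimes_E\Omega^1_F$, with
values in $\Omega^2_F$.

\begin{prop}\label{prop:wedge}
For $v\in V(W)$, $\lambda\in V(W^\vee)$ and $x,y\in Q_A$ we have
\[
[v,x]\wedge[\lambda,y]=[x]\wedge[\lambda(v)y].
\]
\end{prop}

\begin{proof}
In dual bases of $U(W)$ and $U(W^\vee)$ write
\[
\phi^*(v\otimes x)=\sum_{i=1}^nu_i\otimes a_i^{1/p},\qquad
\phi^*(\lambda\otimes y)=\sum_{i=1}^nu_i^\vee\otimes b_i^{1/p},
\]
and write $\phi^*(x)=a_0^{1/p}$ and $\phi^*(\lambda(v)y)=b_0^{1/p}$, with
$a_i,b_i\in E$. Put
\[
\omega=\sum_{i=1}^nb_i\,da_i-b_0\,da_0\in\Omega^1_E.
\]
Through the isomorphism $F\to E$, $t\mapsto t^p$, the claim becomes
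$d\omega=0$.

Let $\overline E$ be a compositum of $E$ and an algebraic closure $\overline k$
of $k$. Let $c\in\overline k$ and $k'=k(c)$. By \ref{lem:basechange} we may
apply \ref{lem:cup} to $A\otimes_kk'$, and we get
\[
(c\,(v\otimes x))\cup(\lambda\otimes y)=(cx)\cup(\lambda(v)y)
\quad\text{in }\Hl^2(\pi_A\times_kk',\mu_p).
\]
Pull this back along $\phi\times_kk'$ and then to $\piL(Ek'/k')$. By
\ref{lem:cup} and \ref{lem:symbol} for the field $Ek'$, the resulting identity
says that $\delta(c^p\omega)=0$ in $\Br(Ek')$, hence also in
$\Br(\overline E)$. Since $c$ is arbitrary, \ref{prop:finite} shows that
$\omega$ is closed over $\overline E$. As $\overline E/E$ is separable,
$d\omega=0$.
\end{proof}

From now on $\phi$ is nondegenerate. By \ref{cor:independent} there are
$x_1,x_2\in A^{1/p}$ and representatives $\xi_i\in F$ of $\phi^*(x_i)$ such
that $d\xi_1\wedge d\xi_2\neq0$. We call a field $E\subseteq M\subseteq F$ a
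\emph{complement} if $F=M(\xi_1,\xi_2)$ and $[F:M]=p^2$. If
$\xi_1,\xi_2,t_3,\dots,t_r$ is a $p$-basis of $F$, then $E(t_3,\dots,t_r)$ is
a complement.

Until the end of the proof of \ref{prop:tensor} we fix a complement $M$, and we
replace all differentials by their images in the plane
\[
\Omega=\Omega^1_{F/M}=F\,d\xi_1\oplus F\,d\xi_2.
\]
Then \ref{prop:wedge} holds in the line $\bigwedge^2\Omega$. The pairing
between $U(W)\otimes_E\Omega$ and $U(W^\vee)\otimes_E\Omega$ is now perfect,
and the kernel of $d$ on $U(W)\otimes_EF$ is $U(W)\otimes_EM$.

\begin{lem}\label{lem:Theta}
For each $v\in V(W)$ there is a unique
$\Theta(v)\in U(W)\otimes_E\End_F(\Omega)$ such that $[v,x]=\Theta(v)[x]$ for
all $x\in Q_A$. The map $\Theta$ is additive and natural in $W$.
\end{lem}

\begin{proof}
The forms $[x_i]=d\xi_i$ span $\Omega$. This gives uniqueness, and hence the
last assertion.

We claim that the elements $[\lambda,y]$ span $U(W^\vee)\otimes_E\Omega$ over
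$F$. Let $n=\dim W$. Suppose first that $V(W)$ is free, with basis $(v_l)$ and
dual basis $(\lambda_m)$. By \ref{prop:wedge}, the product
$[v_l,x_i]\wedge[\lambda_m,x_j]$ is $d\xi_i\wedge d\xi_j$ if $l=m$ and is zero
otherwise. This $2n\times2n$ matrix is invertible, so the $[\lambda_m,x_j]$
form a basis. In general choose $V'$ such that $V(W)\oplus V'$ is finite free.
Then $V'\oplus A^n$ becomes free over $A^\perf$, so it is isomorphic to the
form of some representation $W'$. The claim holds for $W\oplus W'$, whose form
is free, and hence for its direct summand $W$.

Now suppose that $\sum_jf_j[y_j]=0$ with $f_j\in F$ and $y_j\in Q_A$. By
\ref{prop:wedge} the element $\sum_jf_j[v,y_j]$ is orthogonal to all
$[\lambda,y]$, so it is zero by the claim. Therefore $[x]\mapsto[v,x]$ extends
to an $F$-linear map $\Omega\to U(W)\otimes_E\Omega$.
\end{proof}

Multiplication enters through the fact that $\phi^*$ preserves coboundaries.

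\begin{lem}\label{lem:leibniz}
Let $v\in V(W)$, $v'\in V(W')$ and $x,x'\in A^{1/p}$. Let $W_z=W\oplus ke$ and
$W'_{z'}=W'\oplus ke'$ be attached to the cocycles $z=v\otimes x$ and
$z'=v'\otimes x'$, and put
\[
\tilde e=e-xv\in V(W_z),\qquad\tilde e'=e'-x'v'\in V(W'_{z'}).
\]
Then $e\in U(W_z)\otimes_EF$ and $de=[v,x]$, and similarly for $e'$. Moreover
\[
[v\otimes\tilde e',x]+[\tilde e\otimes v',x']+[v\otimes v',xx']=d(e\otimes e')
\]
in $U(W_z\otimes W'_{z'})\otimes_E\Omega$.
\end{lem}

\begin{proof}
By \ref{lem:cocycles} for $E$, the vector $e$ is congruent modulo $U(W_z)$ to a
representative in $U(W)\otimes_EF$ of $\phi^*(z)$. This gives the first
assertion. Next we expand
$e\otimes e'=(\tilde e+xv)\otimes(\tilde e'+x'v')$. By \ref{lem:cocycles}, (1),
the coboundary of $e\otimes e'$ on $\pi_A$ is
\[
(v\otimes\tilde e')\otimes x+(\tilde e\otimes v')\otimes x'
+(v\otimes v')\otimes xx'.
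\]
Its pullback is the coboundary of the same vector on $\pi_E$, that is the class
of $e\otimes e'$ modulo $U(W_z\otimes W'_{z'})$. It remains to apply $d$.
\end{proof}

\begin{lem}\label{lem:scalar}
For $i,j\in\{1,2\}$ we have
\begin{equation}\label{eq:product}
[x_ix_j]\equiv d(\xi_i\xi_j)\pmod{M\,d\xi_1+M\,d\xi_2}.
\end{equation}
For every $W$ and every $v\in V(W)$ we have $\Theta(v)=\theta(v)\otimes\id$
with $\theta(v)\in U(W)\otimes_EM$.
\end{lem}

\begin{proof}
Let $T\in\End_F(\Omega)$ be a coordinate of some $\Theta(v)$ in an $E$-basis of
$U(W)$. Then $T[x]$ is a coordinate of $d\phi^*(v\otimes x)$. Hence
\begin{equation}\label{eq:exact}
T[x]\text{ is exact for all }x\in Q_A.
\end{equation}

Let $W_i=ke_0\oplus ke_i$ be the extension of trivial representations attached
to the cocycle $e_0\otimes x_i$, and put $\tilde e_i=e_i-x_ie_0\in V(W_i)$. The
vectors $e_0$ and $u_i=e_i-\xi_ie_0$ form a basis of $U(W_i)$. Naturality with
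respect to the projection $W_i\to k$ shows that
\[
\Theta(\tilde e_i)=u_i\otimes\id+e_0\otimes T_i
\]
for some $T_i\in\End_F(\Omega)$. The determinant is an invariant alternating
form on $W_i$, and it identifies $W_i$ with its dual. We apply \ref{prop:wedge}
with $v$ and $\lambda$ both given by $\tilde e_i$. Then $\lambda(v)=0$, and we
obtain $T_i[x]\wedge[y]=[x]\wedge T_i[y]$ for all $x,y$. By \eqref{eq:exact}
and \ref{lem:plane}, (1), the operator $T_i$ preserves $M\,d\xi_1+M\,d\xi_2$.

By naturality, the identity of \ref{lem:leibniz} for $W_i\otimes W_j$ reads
\[
e_0\otimes[\tilde e_j,x_i]+[\tilde e_i,x_j]\otimes e_0
+e_0\otimes e_0\otimes[x_ix_j]
=d\big((u_i+\xi_ie_0)\otimes(u_j+\xi_je_0)\big).
\]
Comparing the coefficients of $e_0\otimes e_0$, we get
$T_jd\xi_i+T_id\xi_j+[x_ix_j]=d(\xi_i\xi_j)$. This proves \eqref{eq:product}.

Finally let $T$ be any coordinate as above. The exact forms are an $M$-subspace
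of $\Omega$. So \eqref{eq:exact} and \eqref{eq:product} show that $Td\xi_i$ and
$Td(\xi_i\xi_j)$ are exact. By \ref{lem:plane}, (2), we have $T\in M$.
\end{proof}

\begin{prop}\label{prop:tensor}
There is a $k$-algebra map $\tau_M\colon A\to M$ such that
\[
(1\otimes\tau_M)(V(W))\subseteq U(W)\otimes_EM
\]
inside $W\otimes_kE^\perf$, for every representation $W$ of $\pi_A$.
\end{prop}

\begin{proof}
We first show that $\theta$ respects tensor products. Let $v\in V(W)$ and
$v'\in V(W')$, and apply \ref{lem:leibniz} with $x=x_1$ and $x'=x_2$. We have
$de=\theta(v)d\xi_1$ and $de'=\theta(v')d\xi_2$. Hence
\[
e=u+\xi_1\theta(v),\qquad e'=u'+\xi_2\theta(v')
\]
with $u\in U(W_z)\otimes_EM$ and $u'\in U(W'_{z'})\otimes_EM$. The identity of
\ref{lem:leibniz} becomes
\begin{multline*}
\theta(v\otimes\tilde e')\,d\xi_1+\theta(\tilde e\otimes v')\,d\xi_2
+\theta(v\otimes v')\,[x_1x_2]\\
=(\theta(v)\otimes u')\,d\xi_1+(u\otimes\theta(v'))\,d\xi_2
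+(\theta(v)\otimes\theta(v'))\,d(\xi_1\xi_2).
\end{multline*}
All six coefficients lie in $U(W_z\otimes W'_{z'})\otimes_EM$, and the forms
$d\xi_1$, $d\xi_2$, $d(\xi_1\xi_2)$ are linearly independent over $M$. Using
\eqref{eq:product} we conclude that
\[
\theta(v\otimes v')=\theta(v)\otimes\theta(v').
\]

Let $\tau_M\colon A\to M$ be the map $\theta$ for the trivial representation
$k$. It is $k$-linear by naturality, and $\tau_M(1)=1$. The last formula shows
that it is a ring homomorphism and that $\theta(av)=\tau_M(a)\theta(v)$. So
$\theta$ induces a morphism of tensor functors
\[
W\otimes_kE^\perf=V(W)\otimes_{A,\tau_M}E^\perf\arr
U(W)\otimes_EE^\perf=W\otimes_kE^\perf,
\]
where the first equality uses the extension $A^\perf\to E^\perf$ of $\tau_M$.
By \cite[Propositions 1.13 and 2.8]{DM82} this morphism is the action of a
point of $\pi_A(E^\perf)$. A pro-local group scheme has only one point with
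values in a field, so the morphism is the identity. In other words
$(1\otimes\tau_M)(v)=\theta(v)\in U(W)\otimes_EM$ for all $v\in V(W)$.
\end{proof}

\begin{thm}\label{thm:field}
Let $E/k$ be finitely generated. Every nondegenerate homomorphism
$\phi\colon\pi_E\to\pi_A$ equals $\pi(\tau)$ for a unique $k$-algebra map
$\tau\colon A\to E$.
\end{thm}

\begin{proof}
Let $M$ be a complement. By \ref{prop:tensor} and \ref{thm:tannaka}, the
identity of each representation $W$ intertwines the actions of $\pi_M$ through
$\pi(\tau_M)$ and through $\phi$. Hence $\pi(\tau_M)$ is the restriction of
$\phi$ to $\pi_M$. In particular $\tau_M(x_1)\equiv\xi_1$ modulo $M$, so
$\tau_M(x_1^p)$ is not in $M^p$, which contains $F^{p^2}$. Viewed as maps
$A\to F$, all the $\tau_M$ induce the restriction of $\phi$ to $\pi_F$. By
\ref{lem:unique} they are all equal to a single map $\tau$.

The intersection of all complements is $E$. Indeed, let $h\notin E$ lie in the
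complement $E(t_3,\dots,t_r)$. In $\Omega^1_F$ we have
$dh=\sum_{i\geq3}h_idt_i$ with, say, $h_3\neq0$. Then $dh$ is not in the span
of $d(t_3+\xi_1),dt_4,\dots,dt_r$, so $h$ is not in the complement
$E(t_3+\xi_1,t_4,\dots,t_r)$.

It follows that $\tau(A)\subseteq E$ and that
$(1\otimes\tau)(V(W))\subseteq U(W)$ for all $W$. As above this means that
$\phi=\pi(\tau)$. Uniqueness follows from \ref{lem:unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:absolute}]
Let $Y=\Spec A$ and let $E$ be the function field of $X$. The map is well
defined by \ref{cor:independent}, and it is injective by the uniqueness in
\ref{thm:field}. Let $\phi\colon\piL(X/k)\to\pi_A$ be nondegenerate. By
\ref{thm:field} its composition with $\pi_E\to\piL(X/k)$ is $\pi(\tau)$ for
some $\tau\colon A\to E$.

Let $\sO$ be the local ring of $X$ at a point of codimension one, with
normalized valuation $\ord$. Since $\pi(\tau)$ factors through $\pi_\sO$,
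\ref{lem:cocycles} shows that $\tau(a)^{1/p^n}\in\sO^\perf+E$ for all $a\in A$
and all $n$. If $\ord(\tau(a))$ were negative, it would thus be divisible by
every power of $p$. So $\tau(A)\subseteq\sO$.

As $X$ is normal, $\tau$ defines a morphism $f\colon X\to Y$. The map
$\pi_E\to\piL(X/k)$ is surjective by \cite[Lemma 3.12]{RTZ21}, so $f$ induces
$\phi$. It is nondegenerate by \ref{cor:independent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relative}]
Let $E$ be the function field of $X$. Since $\Omega^2_K\neq0$ and $E/K$ is
separable, the structure morphism $X\to\Spec K$ is nondegenerate. Hence so is
every $K$-morphism $X\to Y$, and so is every homomorphism
$\phi\colon\piL(X/k)\to\piL(Y/k)$ over $\pi_K$. By Theorem~\ref{thm:absolute}
such a $\phi$ is induced by a unique $k$-morphism $f\colon X\to Y$. The
composition of $f$ with $Y\to\Spec K$ induces the same homomorphism as the
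structure morphism of $X$. By \ref{lem:unique} the two morphisms agree, so $f$
is a $K$-morphism. The statement on sections is the case $X=\Spec K$.
\end{proof}

\begin{cor}\label{cor:isom}
Let $X$ and $Y$ be normal, integral, Noetherian affine $k$-schemes with
finitely generated function fields. If the function field of $X$ has
transcendence degree at least $2$, then the map
\[
\Isom_k(X,Y)\arr\Isom_k(\piL(X/k),\piL(Y/k))
\]
is bijective. In particular, for $n\geq2$ the automorphism group of
$\piL(k(t_1,\dots,t_n)/k)$ is the Cremona group of rank $n$ over $k$.
\end{cor}

\begin{proof}
An isomorphism $\sigma\colon\piL(X/k)\to\piL(Y/k)$ maps $Q_{\sO(Y)}$ onto
$Q_{\sO(X)}$, so it is nondegenerate by \ref{cor:independent}. It is therefore
induced by a unique morphism $f\colon X\to Y$, which is nondegenerate. This
forces the function field of $Y$ to have transcendence degree at least $2$. So
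$\sigma^{-1}$ is induced by a morphism $g$. By \ref{lem:unique} both $fg$ and
$gf$ are identities.
\end{proof}

\begin{rmk}\label{rmk:hypotheses}
In Theorem~\ref{thm:relative}, separability was used only to know that
$\Omega^2_K\to\Omega^2_E$ is not zero. We do not know whether this last
condition can be dropped. On the other hand $Y$ cannot be allowed to be merely
quasi-affine. Vector bundles and their morphisms extend uniquely from
$Y=\mathbb A^2_K\setminus\{0\}$ to $\mathbb A^2_K$, so these two schemes have
the same local fundamental group by \cite[Theorem 2.4]{RTZ21}. The origin then
gives a section which comes from no point of $Y(K)$.
\end{rmk}

\section{The image of the Galois correspondence}\label{sec:galois}

In this last section $K/k$ is finitely generated of transcendence degree at
least $2$, and we prove Theorem~\ref{thm:galois}. For a purely inseparable
extension $L/K$ we view $\pi_L$ as a closed subgroup of $\pi_K$. Zero loci and
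intersections are taken scheme-theoretically.

\begin{defn}\label{def:elementary}
Let $H$ be a closed subgroup of an affine group scheme $\Pi$ over $k$. A
cocycle $z\in Z(\Pi,W)$ is \emph{$H$-null} if $z\cup z'$ restricts to zero in
$\Hl^2(H,\mu_p)$ for all $z'\in Z(\Pi,W^\vee)$. The subgroup $H$ is
\emph{elementary} if it is the common zero locus of the $H$-null cocycles of
all representations $W$ of $\Pi$.
\end{defn}

\begin{lem}\label{lem:zerolocus}
If $L/K$ is purely inseparable, then $\pi_L$ is the common zero locus of the
cocycles in $V(W)\otimes_K(L/K)$, where $W$ runs through the representations of
$\pi_K$. In particular, if $L$ is an increasing union of extensions $L_n$ of
$K$, then $\pi_L=\bigcap_n\pi_{L_n}$.
\end{lem}

\begin{proof}
By \ref{lem:cocycles} these are exactly the cocycles which vanish on $\pi_L$.
Let $G$ be a finite quotient of $\pi_K$ and let $H\subseteq G$ be the image of
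$\pi_L$. The finite scheme $G/H$ embeds equivariantly into $W=\sO(G/H)^\vee$,
so $H$ is the stabilizer of a vector of $W$. The zero locus in $\pi_K$ of the
coboundary of this vector is the inverse image of $H$. The intersection of
these inverse images over all $G$ is $\pi_L$.
\end{proof}

\begin{prop}\label{prop:elementary}
The elementary subgroups of $\pi_K$ are the groups $\pi_L$ with
$K\subseteq L\subseteq K^{1/p}$.
\end{prop}

\begin{proof}
Let $H\subseteq\pi_K$ be a closed subgroup, and let $B$ be the kernel of the
restriction map $\Hl^2(\pi_K,\mu_p)\to\Hl^2(H,\mu_p)$. Put
\[
L_H=\{x\in K^{1/p}\mid x\cup Q_K\subseteq B\},\qquad
N=\{\omega\in\Omega^1_K\mid\delta(K\omega)\subseteq\iota(B)\}.
\]
Then $N$ is a $K$-subspace of $\Omega^1_K$. By \ref{lem:symbol} and the
injectivity of $\iota$, we have $x\in L_H$ if and only if $d(x^p)\in N$. By the
Leibniz rule $L_H$ is a ring between $K$ and $K^{1/p}$, hence a field.

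For $z\in V(W)\otimes_KQ_K$ we have
$z\cup(\lambda\otimes y)=\lambda(z)\cup y$ by \ref{lem:cup}. So $z$ is
$H$-null if and only if $z\in V(W)\otimes_K(L_H/K)$. By \ref{lem:zerolocus}
the common zero locus of the $H$-null cocycles is $\pi_{L_H}$. Thus $H$ is
elementary if and only if $H=\pi_{L_H}$. Finally, if $H=\pi_L$ with
$K\subseteq L\subseteq K^{1/p}$, then $L_H=L$ by \ref{lem:nondeg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:galois}]
The map is an order-reversing embedding by \cite[Theorem I]{RTZ21}, and the
last assertion is \ref{prop:elementary}. That proposition also applies to each
field between $K$ and $K^{1/p^n}$, because such a field is finite over $K$.

Given a chain $(H_n)$, we find by induction an increasing sequence of fields
$L_n\subseteq K^{1/p^n}$ with $H_n=\pi_{L_n}$. By \ref{lem:zerolocus} the
intersection of the chain is $\pi_L$ with $L=\bigcup_nL_n$. Conversely, given a
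purely inseparable extension $L/K$, put $L_n=L\cap K^{1/p^n}$. Then
$L_{n+1}\subseteq L_n^{1/p}$, so $\pi_{L_{n+1}}$ is elementary in $\pi_{L_n}$,
and the intersection of these groups is $\pi_L$.
\end{proof}

\end{document}
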